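\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Integro-Differential Operators with Analytic Solutions]{A Characterization of the Integro-Differential Operators with Analytic Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the L\'evy operators $L$ for which all bounded solutions of
$$Lu=f(x,u(x))$$
are locally analytic whenever $f$ is analytic. For unbounded $L$ this happens if and only if the resolvent kernel satisfies scale invariant Cauchy estimates, and if and only if it happens for $Lu=\lambda u$ with three values $\lambda>0$. Two values are not enough, and the kernel of $L$ may be nowhere analytic. We also prove analyticity for fully non-linear equations with $x$-dependent analytic kernels of any order. This extends a theorem of Blatt on translation invariant kernels close to a fractional Laplacian of order $s\in(1,2)$.
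\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integro-differential operators generate jump processes and appear in finance, in kinetic theory and in geometric problems with long-range interaction. Their H\"older and Schauder theory is well developed. Much less is known about the last step of regularity theory, from smoothness to analyticity. In this article we ask for which of these operators analytic data force the solutions to be analytic.

For differential equations the question goes back to Hilbert's 19th problem, see \cite{Bernstein,Hopf,Petrowsky,Morrey}. Petrowsky also found a converse: an operator with constant coefficients that has only analytic solutions is elliptic. Ehrenpreis \cite{Ehrenpreis} gave a characterization for linear convolution equations with compactly supported kernels. Linear elliptic equations with classical analytic symbols are covered by the calculus of Boutet de Monvel and Kr\'ee \cite{BK}.

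Analyticity is known for several particular non-local equations \cite{DFSS,BV}, and finer estimates for linear equations on the whole space were obtained recently in \cite{DHW}. Local solutions for general kernels $K(x,y)$ were studied by Albanese, Fiscella and Valdinoci \cite{AFV}. For analytic data they reach the Gevrey class of order $2$, and they ask about a better exponent and about operators of order at most $1$. The closest result to ours is due to Blatt \cite{Blatt}. He shows that bounded, locally smooth solutions of
$$\int_{\R^n}\big(u(x+y)-2u(x)+u(x-y)\big)K(y)\,dy=f(x,u(x))$$
are analytic if $f$ is analytic, $s\in(1,2)$, and
\begin{gather}
\big||y|^{n+s}K(y)-a_0\big|\le\eta_0,\label{eq:near}\\
|\partial^\alpha K(y)|\le CH^{|\alpha|}|\alpha|!\,|y|^{-n-s-|\alpha|}\label{eq:blatt}
\end{gather}
with $a_0>0$ and a small $\eta_0$. Kernels depending on $x$ are left open there.

We consider an arbitrary L\'evy operator
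$$Lu(x)=\operatorname{tr}(Q\nabla^2u)+b\cdot\nabla u+\int\big(u(x+y)-u(x)-1_{B_1}(y)\,y\cdot\nabla u(x)\big)\,d\mu(y).$$
Here $Q\ge0$, $b\in\R^n$, and $\mu\geq0$ is a measure on $\R^n\setminus\{0\}$ with $\int\rho^2d\mu<\infty$, where
$$\rho(y)=\min\{1,|y|\}.$$
The symbol $\psi$ is defined by $Le^{ix\cdot\xi}=-\psi(\xi)e^{ix\cdot\xi}$. For $\lambda>0$ the resolvent kernel $G_\lambda$ is the finite positive measure with Fourier transform $\hat G_\lambda=1/(\lambda+\psi)$. We write points of $\CC^n$ as $\zeta=\xi+i\eta$ and put, for $0<\delta\le1$,
$$\Gamma_\delta=\{|\eta|<\delta|\xi|,\ |\xi|>1/\delta\},\qquad \Sigma_\delta=\{|\eta|<\delta(1+|\xi|)\}.$$

\begin{theorem}\label{thm:main}
For a L\'evy operator $L$ with unbounded symbol the following are equivalent.
\begin{itemize}
\item[(i)] If $\Omega\subset\R^n$ is open, $f:\Omega\times\R\to\R$ is analytic and $u\in L^\infty(\R^n)$ solves $Lu=f(x,u)$ in $\Omega$ in the sense of distributions, then $u$ is analytic on $\Omega$.
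\item[(ii)] For three different numbers $\lambda>0$, every $u\in C_b^\infty(\R^n)$ with $Lu=\lambda u$ in $B_1$ is analytic near $0$.
\item[(iii)] $G=G_1$ is smooth away from the origin, and there is a constant $C$ with
\begin{equation}\label{eq:G}
\int_{|y|>r}|\partial^\alpha G|\,dy\le C^{|\alpha|+1}\,|\alpha|!\,r^{-|\alpha|}\qquad\text{for all }\alpha\in\mathbb N_0^n,\ 0<r\le1.
\end{equation}
\end{itemize}
These conditions imply the next one, and they are equivalent to it if $\int_{|y|>1}|y|^\kappa d\mu<\infty$ for some $\kappa>0$.
\begin{itemize}
\item[(iv)] For some $\delta>0$ there is a bounded holomorphic function $q$ on $\Gamma_\delta$ such that $(1+\psi(\xi))^{-1}=q(\xi)+O(e^{-\delta|\xi|})$ for large $\xi\in\R^n$.
\end{itemize}
\end{theorem}

No order, symmetry or ellipticity bound is assumed. In the excluded case (i) always fails. Indeed, if $\psi$ is bounded, then $L$ is a convolution with a finite signed measure. For small $\eps$ the contraction principle gives a solution of $u=\operatorname{sign}(x_1)\sqrt{1+\eps Lu}$, and this is a discontinuous solution of $Lu=(u^2-1)/\eps$.

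Our second result is a criterion in terms of the kernel, which may now depend on $x$. Let $k$ be a positive, even, continuous function on $\R^n\setminus\{0\}$ with
$$\int\rho^2k\,dy<\infty,\qquad\int k\,dy=\infty.$$
Let $K_1,\dots,K_N$ be smooth real functions on $\Omega\times(\R^n\setminus\{0\})$ with
\begin{equation}\label{eq:K}
|\partial_x^\beta\partial_y^\alpha K_j(x,y)|\le CH^{|\alpha|+|\beta|}\,|\alpha|!\,|\beta|!\,\rho(y)^{-|\alpha|}\,k(y)
\end{equation}
for all $\alpha,\beta$, and set $L_ju(x)=\int(u(x+y)-2u(x)+u(x-y))K_j(x,y)\,dy$.

\begin{theorem}\label{thm:x}
Let $F=F(x,w_0,\dots,w_N)$ be real analytic and let $u\in L^\infty(\R^n)\cap C^\infty(\Omega)$ solve
$$F(x,u,L_1u,\dots,L_Nu)=0\quad\text{in }\Omega.$$
Denote by $a_j(x)$ the value of $\partial_{w_j}F$ along the solution, and assume that for every $x_0\in\Omega$ there is a $c>0$ with
\begin{equation}\label{eq:ell}
\sum_{j=1}^Na_j(x_0)K_j(x_0,y)\ge c\,k(y)\qquad\text{for }0<|y|<c.
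\end{equation}
Then $u$ is analytic on $\Omega$. If $k(y)\ge c|y|^{-n-1}$ near the origin, $F$ may also depend on $\nabla u$.
\end{theorem}

With $k=|y|^{-n-s}$ this contains Blatt's theorem and extends it to all $s\in(0,2)$, to $x$-dependent kernels and to fully non-linear equations, without the smallness in \eqref{eq:near}. Kernels of order zero such as $|y|^{-n}e^{-|y|}$ are admitted as well. As in \cite{Blatt}, the solution in Theorem \ref{thm:x} is assumed to be smooth; see \cite{BFV} for results that provide this. For semilinear equations with a translation invariant kernel $K\ge0$, the implication from (ii) to (i) removes that assumption.

The last theorem shows that among analytic kernels \eqref{eq:blatt} is necessary near the origin, up to an arbitrarily small power of $|y|$. It also explains why Theorem \ref{thm:main} is stated for the resolvent and not for the kernel.

\begin{theorem}\label{thm:sharp}\leavevmode
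\begin{itemize}
\item[(a)] Let $L$ satisfy {\rm(i)} and $|\psi(\xi)|\le C(1+|\xi|)^s$. If $\mu$ has an analytic density near one sphere $\partial B_R$, then it has an analytic density $K$ on all of $\R^n\setminus\{0\}$, and for every $\eps>0$
$$|\partial^\alpha K(y)|\le C_\eps^{|\alpha|+1}\,|\alpha|!\,\rho(y)^{-n-s-\eps-|\alpha|}.$$
\item[(b)] Let $s\in(0,2)$ and $a_0,\eta_0>0$. Among the smooth positive radial kernels with \eqref{eq:near} there is an analytic one for which {\rm(i)} fails, and a nowhere analytic one for which {\rm(i)} holds.
\item[(c)] There is a L\'evy operator with unbounded symbol for which {\rm(i)} fails, although all bounded local solutions of $Lu=u$ and of $Lu=2u$ are analytic.
\end{itemize}
\end{theorem}

In \cite{Blatt} the bound \eqref{eq:blatt} is written for $y\in B_1$, but the proof uses it for all $y\neq0$, and this is how we read it. By (a), analyticity in $B_1\setminus\{0\}$ alone would not be enough.

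Unlike \cite{AFV,Blatt}, we do not estimate the derivatives of $u$ recursively. The main new observation is that under (ii) the function $\hat G_\lambda$ extends, up to an exponentially small error, to a complex cone on which it omits two values. Schottky's theorem then makes the extension bounded. To pass to non-linear equations we use the parameter trick of Angenent \cite{Angenent}, with the localized translations of Escher, Pr\"uss and Simonett \cite{EPS}, and Kuranishi's change of variables for pseudodifferential operators. Complex deformations of this kind go back to Hopf \cite{Hopf}.

Section \ref{sec:pre} collects standard tools, and Section \ref{sec:est} contains the estimates that lead from kernels to symbols and back. We begin the proof of Theorem \ref{thm:main} with the linear equations in Section \ref{sec:lin} and complete it in Section \ref{sec:nonlin}. Theorems \ref{thm:x} and \ref{thm:sharp} are proved in Sections \ref{sec:x} and \ref{sec:sharp}.

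\section{Preliminaries}\label{sec:pre}

We use $\hat g(\xi)=\int e^{-iy\cdot\xi}g(y)\,dy$, and the dot product is bilinear on $\CC^n$. The constants $c,C>0$ may change from line to line. They do not depend on multiindices unless this is indicated.

\subsection{L\'evy Operators and their Resolvents}

We refer to \cite{Sato} for the basic facts. One has $\re\psi\ge0$ and $|\psi|\le C(1+|\xi|^2)$, and $G_\lambda$ has mass $1/\lambda$. By Taylor's formula, $\lambda-L$ is the convolution with a distribution
\begin{equation}\label{eq:l}
\ell=\sum_{|\beta|\le2}\partial^\beta\nu_\beta,\qquad\nu_\beta\text{ finite measures}.
\end{equation}
Away from the origin $-\ell$ is the reflection of $\mu$, and $\ell*G_\lambda=\delta_0$. Hence $\lambda-L$ and the convolution with $G_\lambda$ are inverse to each other on the space $\mathcal B'$ of finite sums of derivatives of bounded functions.

We say that a finite measure $G$ satisfies $(\mathrm A_r)$ if it is smooth on $\{|y|>r\}$ and
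$$\int_{|y|>r}|\partial^\alpha G|\,dy\le C_r^{|\alpha|+1}|\alpha|!\qquad\text{for all }\alpha.$$
By Sobolev's embedding $G$ is then analytic on this set.

\begin{lemma}\label{lem:local}
Let $G$ satisfy $(\mathrm A_r)$ for all $r>0$. If $V\in\mathcal B'$ vanishes on an open set, then $G*V$ is analytic there.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_{3r})$ equal $1$ on $B_{2r}$. At distance greater than $3r$ from the support of $V$ we have $\partial^\alpha(G*V)=((1-\chi)\partial^\alpha G)*V$. For some $m$ depending only on $V$, this is bounded by $C\|(1-\chi)\partial^\alpha G\|_{W^{m,1}}\le C^{|\alpha|+1}|\alpha|!$.
\end{proof}

\subsection{Holomorphic Functions on Cones}

Fix $\delta$ and let $\delta'\le\delta/8$. For $\zeta=\xi+i\eta\in\Gamma_{\delta'}$ write $\eta=|\eta|\omega$ with a unit vector $\omega$, and put
$$D_\zeta=\{\xi+\tfrac\delta4|\xi|\tau\omega:\ \tau\in\CC,\ |\tau|\le1\}\subset\Gamma_\delta.$$
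This disc has a real diameter, and $\zeta$ corresponds to $\tau=it$ with $0\le t\le4\delta'/\delta$. We will apply two classical results on these discs.

\emph{Schottky's theorem} \cite[Chapter XII]{Conway}: a holomorphic function $g$ on the unit disc that omits two values is bounded on $\{|\tau|\le\frac12\}$ in terms of these values and a bound for $|g(0)|$.

\emph{The two constants inequality}: if $g$ is holomorphic near the closed unit disc, $|g|\le M$ and $0\le t<1$, then
\begin{equation}\label{eq:two}
|g(it)|\le M^{1-\theta}\Big(\int_{-1}^1|g|\,d\varpi_t\Big)^{\theta}.
\end{equation}
Here the probability measure $\varpi_t$ and the exponent $\theta=\theta(t)\in(0,1]$ do not depend on $g$, and $\theta\to1$ as $t\to0$. To see this, bound $\log|g(it)|$ by the integral of $\log|g|$ against the harmonic measure of the upper half disc, and use Jensen's inequality on $[-1,1]$.

\begin{lemma}\label{lem:small}
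Given $\delta,c,C$, there is a $\delta'>0$ with the following property. If $\zeta\in\Gamma_{\delta'}$ and $g$ is holomorphic near $D_\zeta$, with $|g|\le Ce^{C|\xi|}$ on $D_\zeta$ and $|g|\le Ce^{-c|\xi|}$ on its real diameter, then $|g(\zeta)|\le\frac12$.
\end{lemma}

\begin{proof}
By \eqref{eq:two} we have $|g(\zeta)|\le C\exp((C(1-\theta)-c\theta)|\xi|)$. For small $\delta'$ the exponent $\theta$ is close to $1$ and $|\xi|$ is large.
\end{proof}

\subsection{A Deformation of the Domain of Integration}

\begin{lemma}\label{lem:deform}
Let $\phi:\R^n\to[0,\infty)$ be $1$-Lipschitz, $D=\{\phi>0\}$ and $0<\eps<1$. Assume that for almost every $y\in D$ the function $z\mapsto g(y+\phi(y)z)$ extends holomorphically to $\{z\in\CC^n:|z|<\eps\}$, with a bound that is integrable over $D$. Then for these $z$
$$\int_Dg\,dy=\int_Dg(y+\phi(y)z)\,(1+z\cdot\nabla\phi(y))\,dy.$$
\end{lemma}

\begin{proof}
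For real $z$ the map $y\mapsto y+\phi(y)z$ is a bi-Lipschitz bijection of $D$ with Jacobian $1+z\cdot\nabla\phi>0$. So the identity holds for real $z$, and its right-hand side is holomorphic in $z$.
\end{proof}

\section{The Essential Estimates for Kernels and Symbols}\label{sec:est}

For a smooth function $g$ and a fixed $\eps\in(0,1)$ we write
$$g^*(y)=\sum_\alpha\frac{(\eps\rho(y))^{|\alpha|}}{\alpha!}|\partial^\alpha g(y)|.$$
Since $\sum_{|\alpha|=m}m!/\alpha!=n^m$, the condition $(\mathrm A_r)$ makes $G^*$ integrable over $\{|y|>r\}$ for small $\eps$.

\begin{lemma}\label{lem:ks}
Let $0<r\le2$ and $\delta=\eps/24$. If $g$ is analytic and $g^*$ is integrable on $\{|y|>r\}$, then
$$\int_{|y|>r}e^{-iy\cdot\xi}g(y)\,dy=I_r(\xi)+E(\xi)\qquad\text{for }\xi\in\R^n,$$
where $I_r$ is holomorphic on $\Sigma_\delta$, the function $E$ does not depend on $r$, and with an absolute constant $C$
$$|I_r(\zeta)|\le Ce^{r|\zeta|}\int_{|y|>r}g^*(y)e^{-\delta|y||\zeta|}dy,\qquad|E(\xi)|\le Ce^{-\delta|\xi|}\int_{|y|>3}g^*dy.$$
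If $g$ depends holomorphically on a parameter and $g^*$ has a fixed integrable bound, then $I_r$ and $E$ are holomorphic in this parameter too.
\end{lemma}

\begin{proof}
On $\Sigma_{1/4}$ we have $\re(1+\zeta\cdot\zeta)\ge\frac78(1+|\xi|^2)\ge\frac79|\zeta|^2$. So $\langle\zeta\rangle=(1+\zeta\cdot\zeta)^{1/2}$ is holomorphic there, $|\zeta/\langle\zeta\rangle|<2$, and
$$\re\frac{\zeta\cdot\zeta}{\langle\zeta\rangle}=\re\big(\langle\zeta\rangle-\langle\zeta\rangle^{-1}\big)\ge\frac{|\zeta|}2-2.$$
Let $\phi(y)=\min\{1,(|y|-r)_+\}\le\rho(y)$. The Taylor series at $y$ extends $g(y+\phi(y)z)$ to $|z|<\eps$ with the bound $g^*(y)$. We take $z=-\frac{i\eps}2\zeta/\langle\zeta\rangle$ and consider
$$e^{-i(y+\phi z)\cdot\zeta}\,g(y+\phi z)\,(1+z\cdot\nabla\phi).$$
Let $I_r(\zeta)$ and $E(\zeta)$ be the integrals of this function over $\{r<|y|<3\}$ and $\{|y|>3\}$. Lemma \ref{lem:deform} gives the decomposition for real $\zeta$. The integrand is holomorphic in $\zeta$ and in the parameter, and its modulus is at most
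$$2g^*(y)\exp\big(|y||\eta|-6\delta\phi(y)|\zeta|+1\big).$$
For $|y|>3$ we have $\phi=1$, which gives the claims about $E$. For $r<|y|<3$ and $\zeta\in\Sigma_\delta$ we have $\phi\ge(|y|-r)/3$ and $|y||\eta|\le3\delta+\delta|y||\zeta|$. Hence the exponent is at most $2+r|\zeta|-\delta|y||\zeta|$.
\end{proof}

\begin{lemma}\label{lem:sk}
Let $g$ be a tempered distribution such that $\hat g$ is continuous and of polynomial growth. Assume that $\hat g=q+O(e^{-c|\xi|})$ for large real $\xi$, where $q$ is holomorphic on $\Gamma_\delta$.
\begin{itemize}
\item[(a)] If $|q|\le C|\zeta|^\sigma$ with $\sigma\ge0$, then $g$ is smooth for $y\ne0$ and
$$|\partial^\alpha g(y)|\le C^{|\alpha|+1}|\alpha|!\,\rho(y)^{-n-\sigma-|\alpha|}.$$
\item[(b)] If $|q|\le C\exp(C|\zeta|^{1/2})$ and $g$ is a finite positive measure with $g(\{|y|>R\})\le CR^{-\kappa}$ for some $\kappa>0$ and all $R>0$, then $g$ satisfies $(\mathrm A_r)$ for all $r>0$.
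\end{itemize}
\end{lemma}

\begin{proof}
Let $R_0=4/\delta$ and write the bound for $q$ as $|q|\le M(|\zeta|)$. The function $\hat g-q1_{\{|\xi|>R_0\}}$ decays exponentially, so the derivatives of its inverse Fourier transform are bounded by $C^{|\alpha|+1}|\alpha|!$. The rest of $\partial^\alpha g$ is the distributional limit, as $t\downarrow0$, of
$$(2\pi)^{-n}\int_{|\xi|>R_0}e^{iy\cdot\xi}(i\xi)^\alpha q(\xi)e^{-t\xi\cdot\xi}\,d\xi.$$
For $y\neq0$ we apply Lemma \ref{lem:deform} with $\phi(\xi)=(|\xi|-R_0)_+$, $\eps=\delta/4$ and $z=\frac{i\delta}8y/|y|$. The Gaussian still has modulus at most $1$, and we obtain
$$|\partial^\alpha g(y)|\le C^{|\alpha|+1}\Big(|\alpha|!+\int_{\R^n}|\xi|^{|\alpha|}M(2|\xi|)\,e^{-\delta\rho(y)|\xi|/8}\,d\xi\Big).$$
This proves (a).

In case (b) fix $r>0$. The last estimate shows that for some $d\in(0,r/2)$ the function $g$ extends holomorphically, with a uniform bound, to the complex balls of radius $2d$ around all $y$ with $|y|>r$. Let $\eta=td\omega$ with $|\omega|=1$. We apply \eqref{eq:two} to $\tau\mapsto g(y+\tau d\omega)$, integrate in $y$ and use H\"older's inequality. For $R\ge r$ this gives
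$$\int_{R<|y|<2R}|g(y+i\eta)|\,dy\le CR^{n(1-\theta)}g(\{|y|>R/2\})^\theta\le CR^{n(1-\theta)-\kappa\theta}.$$
For small $t$ the exponent is below $-\kappa/2$. Summing over $R=2^jr$ we get $\int_{|y|>r}|g(y+i\eta)|\,dy\le C$ for all small $\eta$. Cauchy's formula on small polydiscs now yields $(\mathrm A_{2r})$.
\end{proof}

\section{The Linear Equations $Lu=\lambda u$}\label{sec:lin}

\subsection{From Analytic Solutions to Estimates}

\begin{lemma}\label{lem:baire}
Let $\lambda>0$. If every $u\in C_b^\infty(\R^n)$ with $Lu=\lambda u$ in $B_1$ is analytic near $0$, then $G_\lambda$ satisfies $(\mathrm A_2)$.
\end{lemma}

\begin{proof}
Let $X$ be the Fr\'echet space of all $v\in C_b^\infty(\R^n)$ that vanish on $B_1$. For $v\in X$ the function $u=G_\lambda*v$ solves $Lu=\lambda u$ in $B_1$. So $X$ is the union of the closed, convex and symmetric sets
$$X_j=\{v\in X:\ |\partial^\alpha(G_\lambda*v)(0)|\le j^{|\alpha|+1}|\alpha|!\text{ for all }\alpha\}.$$
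By Baire's theorem one of them is a neighborhood of $0$. Hence, for some $l$,
\begin{equation}\label{eq:baire}
|\partial^\alpha(G_\lambda*v)(0)|\le C^{|\alpha|+1}|\alpha|!\,\|v\|_{C^l}\qquad\text{for all }v\in X.
\end{equation}
Cutting off a fundamental solution of $\Delta^m$ with large $m$, we write $\delta_0=\Delta^mP_1+P_2$ with $P_1,P_2\in C_c^l(B_1)$. If $\varphi\in C_c^\infty(\{|y|>2\})$, then $\varphi=\Delta^m(P_1*\varphi)+P_2*\varphi$, where $P_i*\varphi\in X$ and $\|P_i*\varphi\|_{C^l}\le C\|\varphi\|_{L^\infty}$. So \eqref{eq:baire} gives
$$|(\partial^\alpha G_\lambda*\varphi)(0)|\le C^{|\alpha|+1}|\alpha|!\,\|\varphi\|_{L^\infty}.$$
Thus on $\{|y|>2\}$ every $\partial^\alpha G_\lambda$ is a measure of total variation at most $C^{|\alpha|+1}|\alpha|!$. This is $(\mathrm A_2)$.
\end{proof}

\subsection{The Conclusion using Schottky's Theorem}

\begin{proposition}\label{prop:three}
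If {\rm(ii)} holds with the numbers $\lambda_1,\lambda_2,\lambda_3$, then $G_{\lambda_1}$ satisfies \eqref{eq:G}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:baire} we can apply Lemma \ref{lem:ks} with $r=2$ to $G_{\lambda_j}$. We add the entire function $\int_{|y|\le2}e^{-iy\cdot\zeta}dG_{\lambda_j}$ to $I_2$ and obtain holomorphic functions $q_1,q_2,q_3$ on some $\Sigma_\delta$ with
$$|q_j(\zeta)|\le Ce^{2|\zeta|},\qquad q_j(\xi)=\frac1{\lambda_j+\psi(\xi)}+O(e^{-\delta|\xi|}).$$
Let $j\in\{2,3\}$ and $d_j=\lambda_j-\lambda_1$. Since
$$\Big(1+\frac{d_j}{\lambda_1+\psi}\Big)\Big(1-\frac{d_j}{\lambda_j+\psi}\Big)=1,$$
the function $(1+d_jq_1)(1-d_jq_j)-1$ decays exponentially on $\R^n$. By Lemma \ref{lem:small} its modulus is at most $\frac12$ on some $\Gamma_{\delta'}$. So on this cone $q_1$ omits the two values $-1/d_2$ and $-1/d_3$.

As $q_1$ is bounded on $\R^n$, Schottky's theorem on the discs $D_\zeta\subset\Gamma_{\delta'}$ shows that $q_1$ is bounded on $\Gamma_{\delta'/8}$. Lemma \ref{lem:sk}(a) gives
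$$|\partial^\alpha G_{\lambda_1}(y)|\le C^{|\alpha|+1}|\alpha|!\,\rho(y)^{-n-|\alpha|}.$$
For $\alpha\ne0$ we integrate this over $\{r<|y|\le2\}$ and add $(\mathrm A_2)$ to get \eqref{eq:G}. For $\alpha=0$ the estimate holds because $G_{\lambda_1}$ is finite.
\end{proof}

\subsection{The Condition on the Symbol}

\begin{lemma}\label{lem:symbol}
If $G=G_\lambda$ satisfies \eqref{eq:G}, then $\hat G=q+O(e^{-\delta|\xi|})$ on $\R^n$, where $q$ is bounded and holomorphic on some $\Sigma_\delta$. In particular {\rm(iii)} implies {\rm(iv)}.
\end{lemma}

\begin{proof}
For small $\eps$, \eqref{eq:G} gives $\int_{|y|>1}G^*\le C$ and $\int_{t<|y|<2t}G^*\le C$ for all $t>0$. With $I_r$ from Lemma \ref{lem:ks} put
$$q(\zeta)=\int_{|y|\le r}e^{-iy\cdot\zeta}\,dG(y)+I_r(\zeta).$$
On $\R^n$ this equals $\hat G-E$. By the identity theorem $q$ is therefore independent of $r$ on all of $\Sigma_\delta$. For $|\zeta|\ge1$ we choose $r=1/|\zeta|$ and get $|q(\zeta)|\le C+C\sum_{j\ge0}e^{-\delta2^j}$. For $|\zeta|\le1$ we choose $r=1$.
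\end{proof}

Conversely, let $\int_{|y|>1}|y|^\kappa d\mu<\infty$, where we may take $\kappa\le1$. Then $|\psi(\xi)|\le C|\xi|^\kappa$ for $|\xi|\le1$. For $|y|>R$ the mean of $1-\cos(y\cdot\xi)$ over $\xi\in B_{1/R}$ is bounded from below. Hence, for $R\ge1$,
\begin{equation}\label{eq:tail}
G_\lambda(\{|y|>R\})\le CR^n\int_{B_{1/R}}\re\big(\hat G_\lambda(0)-\hat G_\lambda(\xi)\big)\,d\xi\le CR^{-\kappa}.
\end{equation}
If (iv) holds, both parts of Lemma \ref{lem:sk} apply to $G_1$, with $\sigma=0$. They give (iii) as at the end of the proof of Proposition \ref{prop:three}.

\section{Proof of the Theorem for $Lu=f(x,u(x))$}\label{sec:nonlin}

We show that (i) holds if $G=G_\lambda$ satisfies \eqref{eq:G} for one $\lambda>0$. Together with Section \ref{sec:lin} this proves Theorem \ref{thm:main}, since (i) implies (ii) with the numbers $1,2,3$.

By \eqref{eq:G}, $G$ is the sum of an integrable function and a multiple $a\delta_0$ of the Dirac measure. By the Riemann--Lebesgue lemma $1/(\lambda+\psi)\to a$ at infinity. As $\psi$ is unbounded, we have $a=0$. Thus
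\begin{equation}\label{eq:L1}
G\in L^1(\R^n),\qquad\hat G(\xi)\to0\quad\text{as }|\xi|\to\infty.
\end{equation}

\subsection{Bounded Solutions are Smooth}

\begin{lemma}\label{lem:smooth}
Let $g:\Omega\times\R^d\to\R^d$ be smooth. If $U\in(\mathcal B')^d$ is locally bounded in $\Omega$ and solves $(\lambda-L)U=g(x,U)$ there, then $U$ is smooth in $\Omega$.
\end{lemma}

\begin{proof}
It is enough to show that $U$ is locally Lipschitz. Then $(U,\nabla U)$ solves a system of the same kind, and we conclude by induction.

After a translation let $\overline B_{3R}\subset\Omega$ with $R\le1$, and let $w=1_{B_{3R}}g(\cdot,U)$. By Lemma \ref{lem:local}, $U-G*w$ is smooth in $B_{3R}$. For $|z|<R/2$ put $m(t)=\|U(\cdot+z)-U\|_{L^\infty(B_t)}$. Let $\chi\in C_c^\infty(B_\eps,[0,1])$ equal $1$ on $B_{\eps/2}$, with $|\nabla\chi|\le C/\eps$. By \eqref{eq:G} we have $\|\nabla((1-\chi)G)\|_{L^1}\le C/\eps$. Splitting $G=\chi G+(1-\chi)G$ we find
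$$m(t)\le\Lambda\|G\|_{L^1(B_\eps)}\,m(t+\eps)+C|z|/\eps\qquad\text{for }R\le t<t+\eps\le2R,$$
where $\Lambda$ is a Lipschitz constant of $g$ on the relevant compact set. By \eqref{eq:L1} there is an $\eps_0\le R$ with $\Lambda\|G\|_{L^1(B_{\eps_0})}\le\frac14$. We iterate the inequality with $\eps=2^{-j}\eps_0$, $j\geq1$. As $m$ is bounded, this gives $m(R)\le C|z|\eps_0^{-1}\sum_{j\ge1}4^{1-j}2^j\le C|z|$.
\end{proof}

\subsection{Equations of Order Zero}

We write $t(x,D)v(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}t(x,\xi)\hat v(\xi)\,d\xi$. The next result does not involve $L$, and we will use it again in Section \ref{sec:x}.

\begin{proposition}\label{prop:zero}
Let $\mathcal U\subset\CC^n$ be a neighborhood of $x_0\in\R^n$, let $t=(t_1,\dots,t_d)$ be bounded and holomorphic on $\mathcal U\times\Sigma_\delta$, and put $T=t(x,D)$. Let $v$ be a Schwartz function and let $F(x,w)$ be holomorphic near $(x_0,Tv(x_0))$. Assume that $F(x,Tv(x))=0$ for real $x$ near $x_0$ and that
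\begin{equation}\label{eq:ellzero}
\liminf_{\xi\in\R^n,\ |\xi|\to\infty}\big|\nabla_wF(x_0,Tv(x_0))\cdot t(x_0,\xi)\big|>0.
\end{equation}
Then $Tv$ is analytic near $x_0$.
\end{proposition}

\begin{proof}
We use two facts from the smooth pseudodifferential calculus \cite[Chapter 7]{Taylor}. An operator with an amplitude $b(x,y,\xi)$ of class $S^0_{1,0}$ is bounded on $H^m$, with a norm controlled by finitely many seminorms of $b$. An elliptic operator has a local parametrix. Let $x_0=0$ and fix an integer $m>n/2$. All functions are complex valued.

\emph{Step 1: The linearization.} By Cauchy's estimates,
$$a(x,\xi)=\nabla_wF(x,Tv(x))\cdot t(x,\xi)$$
is a symbol of class $S^0_{1,0}$ for $x$ near $0$. Choose $R$ so small that this holds on $B_{3R}$ and that $|a(x,\xi)|\ge c$ for $x\in B_{3R}$ and large $\xi$. This is possible by \eqref{eq:ellzero}, since $\nabla_xa$ is bounded. A parametrix gives
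$$\|V\|_{H^m}\le C\|a(x,D)V\|_{H^m(B_R)}+C\|V\|_{H^{m-1}}$$
for all $V\in H^m(\R^n)$ supported in $B_{R/2}$. If $V$ is supported in $\overline B_r$, then $\|V\|_{H^{m-1}}\le Cr\|V\|_{H^m}$ by Poincar\'e's inequality. We fix $r<R/2$ so small that the last term can be absorbed, and put
$$X=\{V\in H^m(\R^n):\operatorname{supp}V\subset\overline B_r\},\qquad Y=H^m(B_R).$$
Then $a(x,D):X\to Y$ is injective and has closed range. As $Y$ is a Hilbert space, there is a bounded left inverse $S:Y\to X$.

\emph{Step 2: Localized translations.} Choose a real $\phi\in C_c^\infty(B_r)$ with $\phi(0)=1$, and let $\Phi_z(x)=x+\phi(x)z$. For small real $z$ this is a diffeomorphism of $\R^n$ which is the identity outside $B_r$. We have $\Phi_z(x)-\Phi_z(y)=M_z(x,y)(x-y)$ with
$$M_z(x,y)=I+z\otimes\int_0^1\nabla\phi(y+\tau(x-y))\,d\tau.$$
We change the space variable by $\Phi_z$ and the frequency variable by the transpose $M_z^{T}$. This gives $(Tw)\circ\Phi_z=T_z(w\circ\Phi_z)$ on $B_R$ for Schwartz functions $w$, where $T_z$ is the oscillatory integral
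\begin{gather*}
T_zw(x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\xi}\,b_z(x,y,\xi)\,w(y)\,dy\,d\xi,\\
b_z(x,y,\xi)=t\big(\Phi_z(x),M_z(x,y)^{-T}\xi\big)\,\frac{\det M_z(y,y)}{\det M_z(x,y)}.
\end{gather*}
For small complex $z$ and real $\xi$, the vector $M_z^{-T}\xi$ lies in $\Sigma_{\delta/2}$ and its length is comparable to $|\xi|$. So $b_z$ is defined and holomorphic for such $z$. All derivatives of $M_z$ are bounded on $\R^{2n}$, and Cauchy's estimates yield
$$|\partial_{x,y}^\beta\partial_\xi^\alpha b_z|\le C_{\alpha\beta}(1+|\xi|)^{-|\alpha|}\qquad\text{on }B_{2R}\times\R^n\times\R^n,$$
uniformly in $z$. Therefore the Taylor series of $b_z$ in $z$ converges in each of these seminorms. It follows that $T_z:H^m(\R^n)\to Y^d$ is a holomorphic family of bounded operators near $z=0$, with $T_0=T$.

\emph{Step 3: The implicit function theorem.} The space $Y$ is a Banach algebra embedded in $C(\overline B_R)$, and composition with a holomorphic function is a holomorphic operation on it. Hence
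$$\mathcal N(z,V)=S\big[F\big(\Phi_z,T_z(v+V)\big)\big]$$
is holomorphic from a neighborhood of the origin in $\CC^n\times X$ to $X$. We have $\mathcal N(0,0)=0$ and $D_V\mathcal N(0,0)=S\,a(x,D)=\mathrm{id}$. So near the origin the zeros of $\mathcal N$ form the graph of a holomorphic map $z\mapsto V(z)$.

For small real $z$ let $V_z=v\circ\Phi_z-v$. This function lies in $X$ and tends to $0$ with $z$. Since $\Phi_z(B_R)=B_R$, the equation for $v$ gives $\mathcal N(z,V_z)=0$. Thus $V_z=V(z)$, and
$$Tv(z)=Tv(\Phi_z(0))=\big[T_z(v+V(z))\big](0).$$
The right-hand side is holomorphic in $z$.
\end{proof}

\subsection{Conclusion of the Proof}

Let $u$ be as in (i) and put $g(x,u)=\lambda u-f(x,u)$. By Lemma \ref{lem:smooth}, $u$ is smooth in $\Omega$. Given $x_0\in\Omega$, let $v=\chi\,g(\cdot,u)$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $x_0$. By Lemma \ref{lem:local},
$$u-G*v=G*\big((\lambda-L)u-v\big)$$
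is analytic near $x_0$. With $q$ from Lemma \ref{lem:symbol}, the function $G*v-q(D)v$ is analytic too, because its Fourier transform decays exponentially. So $u=q(D)v+u_0$ with $u_0$ analytic near $x_0$, and there
$$v-g\big(x,q(D)v+u_0(x)\big)=0.$$
We apply Proposition \ref{prop:zero} with $t=(1,q)$. The symbol in \eqref{eq:ellzero} is $1-\partial_ug(x_0,u(x_0))q(\xi)$, which tends to $1$ by \eqref{eq:L1}. Hence $q(D)v$, and with it $u$, is analytic near $x_0$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of the Theorem for Kernels Depending on $x$}\label{sec:x}

Replacing $K_j$ by its even part in $y$ changes neither $L_j$ nor the assumptions, so let $K_j$ be even. Fix $x_0\in\Omega$. By \eqref{eq:K}, the Taylor series at $x_0$ extends $K_j(\cdot,y)$ to a complex ball $\mathcal U$ around $x_0$, and $K_j(x,\cdot)^*\le Ck$ for $x\in\mathcal U$ if $\eps$ is small. The role of $|\xi|^s$ is played by $h(|\xi|)$, where
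$$h(\tau)=\int\min\{1,(1+\tau)^2|y|^2\}\,k(y)\,dy,\qquad\tau\ge0.$$
This function is positive, increases to infinity and satisfies $h(2\tau+1)\le4h(\tau)$.

\subsection{The Symbols}

On test functions $L_j=-\psi_j(x,D)$ with $\psi_j(x,\xi)=2\int(1-\cos y\cdot\xi)K_j(x,y)\,dy$. Apply Lemma \ref{lem:ks} to $K_j(x,\cdot)$ and put
$$p_j(x,\zeta)=2\int_{|y|\le r}(1-\cos y\cdot\zeta)K_j\,dy+2\int_{|y|>r}K_j\,dy-2I_r(x,\zeta).$$
This function is holomorphic on $\mathcal U\times\Sigma_\delta$. For real $\xi$ the difference $p_j-\psi_j=2E$ is holomorphic in $x$ and $O(e^{-\delta|\xi|})$ uniformly on $\mathcal U$. As in Lemma \ref{lem:symbol}, $p_j$ does not depend on $r$. The choice $r=1/(1+|\zeta|)$ gives
\begin{equation}\label{eq:upper}
|p_j(x,\zeta)|\le Ch(|\zeta|)\qquad\text{on }\mathcal U\times\Sigma_\delta.
\end{equation}

Let $K_0=\sum_{j=1}^Na_j(x_0)K_j(x_0,\cdot)$. Near the origin, \eqref{eq:K} and \eqref{eq:ell} show that $K_0$ is comparable to $k$ and that $|\nabla\log K_0|\le C/|y|$. So the values of the even function $K_0$ on a small annulus $\{t<|y|<2t\}$ are comparable to each other, uniformly in $t$. The mean of $1-\cos y\cdot\xi$ over this annulus is at least $c\min\{1,t^2|\xi|^2\}$. We sum over dyadic annuli and use that $K_0$ is integrable away from the origin. This gives
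$$\sum_{j=1}^Na_j(x_0)\psi_j(x_0,\xi)\ge ch(|\xi|)-C.$$
For a large constant $C_0$ the function $p=C_0+\sum_{j=1}^Na_j(x_0)p_j(x_0,\cdot)$ therefore satisfies $\re p\ge ch(|\xi|)$ on $\R^n$. By \eqref{eq:upper} and Cauchy's estimates, $|\nabla p|\le Ch(|\zeta|)/(1+|\zeta|)$ on $\Sigma_{\delta/2}$. After decreasing $\delta$ we get
\begin{equation}\label{eq:lower}
\re p(\zeta)\ge ch(|\zeta|)\qquad\text{on }\Sigma_\delta.
\end{equation}

\subsection{Conclusion of the Proof}

Let $w=\chi u$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on a ball $B_r(x_0)$. Near $x_0$ we have
$$L_j(u-w)(x)=2\int_{|y-x_0|\ge r}(u-w)(y)\,K_j(x,y-x)\,dy.$$
By \eqref{eq:K}, the function $x\mapsto K_j(x,y-x)$ extends to a complex ball around $x_0$ that does not depend on $y$, with the bound $Ck(y-x_0)$. So the integral is analytic near $x_0$. The same is true for $(p_j-\psi_j)(x,D)w$, because this symbol decays exponentially.

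Now $v=p(D)w$ is a Schwartz function. Near $x_0$ we have
$$u=t_0(D)v,\qquad L_ju=t_j(x,D)v+u_j,\qquad\text{where }t_0=\frac1p,\quad t_j=-\frac{p_j}p,$$
and the $u_j$ are analytic. By \eqref{eq:upper} and \eqref{eq:lower} the $t_j$ are bounded and holomorphic. So the equation has the form required in Proposition \ref{prop:zero}, and the symbol in \eqref{eq:ellzero} is
$$\frac{a_0(x_0)+C_0-p(\xi)}{p(\xi)}.$$
The real part of the numerator is at most $C-ch(|\xi|)$, while $|p|\le Ch(|\xi|)$ and $h\to\infty$. Hence \eqref{eq:ellzero} holds, and $u$ is analytic near $x_0$.

If $k\ge c|y|^{-n-1}$ near the origin, then $h(\tau)\ge c(1+\tau)$. So we can add the bounded symbols $i\zeta_l/p$, which produce $\partial_lu$. They contribute a purely imaginary term to the numerator, and \eqref{eq:ellzero} remains true. This proves Theorem \ref{thm:x}. \qed

\section{Sharpness of the Assumptions}\label{sec:sharp}

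\subsection{Kernels that are Analytic near a Sphere}

\begin{lemma}\label{lem:zeros}
Let $L$ satisfy {\rm(iii)} and let $q$ be as in {\rm(iv)}. If $\mu$ has an analytic density near $\partial B_R$, then $q$ has no zeros in some $\Gamma_{\delta'}$.
\end{lemma}

\begin{proof}
Let $\ell$ be as in \eqref{eq:l} with $\lambda=1$. It is analytic for $||y|-R|<3d$, where $d>0$ is small. For every integer $m\ge2$ there are cutoff functions $\chi,\tilde\chi$ whose derivatives of order $l\le m$ are bounded by $(Cm)^l$, with $C$ independent of $m$, such that
$$1_{B_{R-2d}}\le\chi\le1_{B_{R-d}},\qquad1_{B_{R+d}}\le\tilde\chi\le1_{B_{R+2d}}.$$
These are Ehrenpreis' cutoffs, see \cite[Theorem 1.4.2]{Hormander}. Put $\ell_1=\chi\ell$, $\ell_2=(\tilde\chi-\chi)\ell$ and $\ell_3=(1-\tilde\chi)\ell$. Then $\|\partial^\alpha\ell_2\|_{L^1}\le(Cm)^m$ for $|\alpha|=m$. The distributions $\ell_1$ and $\ell_3$ are of the form \eqref{eq:l}, with measures of total variation at most $Cm^2$ supported in $\{|y|\le R-d\}$ and $\{|y|\ge R+d\}$ respectively. Consider
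$$W=\ell_1*G-\delta_0=-\ell_2*G-\ell_3*G.$$
We use the first expression on $\{|x|>R-d/2\}$ and the second on $\{|x|<R+d/2\}$. With \eqref{eq:G} for $r=d/2$ we get $\|\partial^\alpha W\|_{L^1}\le(Cm)^m$ for $|\alpha|=m$. Hence
$$|\hat\ell_1(\xi)\hat G(\xi)-1|\le(C_1m/|\xi|)^m.$$
Given $\zeta=\xi+i\eta\in\Gamma_{\delta'}$ with small $\delta'$, choose $m=\lfloor|\xi|/(2eC_1)\rfloor$. The entire function $\hat\ell_1$ is $O(e^{C|\xi|})$ on $D_\zeta$ and $O(|\xi|^4)$ on its real diameter. So $g=\hat\ell_1q-1$ satisfies the assumptions of Lemma \ref{lem:small}, with constants independent of $\zeta$. We conclude that $|g(\zeta)|\le\frac12$, and hence $q(\zeta)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
By Theorem \ref{thm:main} and Lemma \ref{lem:zeros} we may assume that $0<|q|<M$ on $\Gamma_\delta$. Then $\log(M/|q|)$ is a positive harmonic function on each disc $D_\zeta$. Its value at the center is at most $s\log|\xi|+C$. By Harnack's inequality, $|1/q|\le C|\zeta|^{s+\eps}$ on $\Gamma_{\delta'}$ if $\delta'=\delta'(\eps)$ is small. For real $\xi$ the difference $1/q-(1+\psi)=(\hat G-q)(1+\psi)/q$ decays exponentially. The claim follows from Lemma \ref{lem:sk}(a) applied to $\ell$.
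\end{proof}

\subsection{An Analytic Kernel with Non-Analytic Solutions}

Property (i) does not change if $L$ is multiplied by a positive constant, so we may ignore the value of $a_0$ in (b). For small $\eps>0$ let
$$K(y)=|y|^{-n-s}\big(1+\eps\,e^{-1/|y|}\sin(|y|^{-2})\big).$$
Suppose that (i) holds. By part (a) and Taylor expansion, the holomorphic extension of $t\mapsto K(te_1)$ is then $O(t^{-n-3})$ at the points $(1+ic)t$ as $t\downarrow0$, for some small $c>0$. But at these points it grows at least like $\exp(c't^{-2})$ with $c'>0$. This proves the first half of (b).

\subsection{Two Oscillating Symbols}

The remaining examples are built from
$$\gamma(\zeta)=e^{-\sqrt t}\sin(t^2),\qquad t=\log\big(e^{\sqrt\pi}+\zeta\cdot\zeta\big).$$
On $\R^n$ this function is smooth and radial, $\gamma(0)=0$, and
\begin{equation}\label{eq:gamma}
|\partial^\alpha\gamma(\xi)|\le C_{\alpha,m}(1+|\xi|)^{-|\alpha|}(\log(2+|\xi|))^{-m}\qquad\text{for all }\alpha,m.
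\end{equation}
On $\Gamma_\delta$ with small $\delta$ we have $|\im t|\le C\delta$, and therefore $|\gamma(\zeta)|\le|\zeta|^{C\delta}$.

Moreover, \emph{$\gamma$ takes every non-zero complex value in every $\Gamma_\delta$}. Indeed, let $t^2=2\pi j+i(2\pi j)^{1/4}+w$ with $\re t>0$, and let $\zeta=(e^t-e^{\sqrt\pi})^{1/2}e_1$. As the integer $j$ tends to infinity, we have, locally uniformly in $w\in\CC$,
$$\re t\to\infty,\qquad\im t\to0,\qquad\sqrt t-(2\pi j)^{1/4}\to0.$$
So $\zeta$ eventually lies in $\Gamma_\delta$, and $\gamma(\zeta)\to\frac i2e^{-iw}$. Hurwitz's theorem gives the claim.

To obtain L\'evy operators we perturb a known symbol. If
\begin{equation}\label{eq:mikhlin}
|\partial^\alpha\hat g(\xi)|\le C_\alpha|\xi|^{\sigma-|\alpha|}\qquad\text{for }\xi\neq0
\end{equation}
holds for a function $\hat g$ and some $\sigma\ge0$, then the usual dyadic decomposition shows that $g$ is smooth away from the origin, with $|g(y)|\le C|y|^{-n-\sigma}$. Now let $\psi_0=\int(1-\cos y\cdot\xi)K_0\,dy$ be a L\'evy symbol with a smooth radial density $K_0$. Let $\psi=\psi_0+\eps\hat g$ be real, radial, continuous and $o(|\xi|^2)$ at infinity, with $\psi(0)=0$. Assume that $|g|\le CK_0$ away from the origin, uniformly for small $\eps$. Then
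$$K=K_0-\eps g=(1+O(\eps))K_0$$
is a L\'evy density with symbol $\psi$. Indeed, the Fourier transform of $\int(1-\cos y\cdot\xi)K\,dy-\psi$ is supported at the origin. So this function is an even polynomial which is $o(|\xi|^2)$ and vanishes at $0$, and hence it is zero.

\begin{proof}[Proof of the second half of Theorem \ref{thm:sharp}(b)]
Let $\psi_0=|\xi|^s$, so that $K_0=c|y|^{-n-s}$, and let $\psi=|\xi|^s/(1+\eps\gamma)$. By \eqref{eq:gamma}, the bound \eqref{eq:mikhlin} holds with $\sigma=s$, uniformly for small $\eps$. Hence $\psi$ is the symbol of a smooth radial kernel $K=(c+O(\eps))|y|^{-n-s}$. The function
$$q=\frac1{1+\psi}=\frac{1+\eps\gamma}{1+\eps\gamma+(\zeta\cdot\zeta)^{s/2}}$$
is bounded and holomorphic on $\Gamma_\delta$ for small $\delta$, because $|\gamma|\le|\zeta|^{s/2}$ there. So (iv) holds, and Theorem \ref{thm:main} gives (i). On the other hand, $q$ has zeros in every $\Gamma_{\delta'}$. By Lemma \ref{lem:zeros}, $K$ is not analytic near any sphere $\partial B_R$. Being radial, it is nowhere analytic.
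\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $\psi_0=\log(1+|\xi|)=\int_0^\infty(1-e^{-\tau|\xi|})e^{-\tau}\tau^{-1}d\tau$. By the formula for the Poisson kernel, its L\'evy density is
$$K_0(y)=c\int_0^\infty\frac{e^{-\tau}\,d\tau}{(\tau^2+|y|^2)^{(n+1)/2}},$$
which is comparable to $\min\{|y|^{-n},|y|^{-n-1}\}$. Define $\psi$ by
$$1+\psi=\frac{1+\psi_0}{1+(2+\psi_0)(e^{\eps\gamma}-1)}.$$
By \eqref{eq:gamma} and $\gamma(0)=0$, the bound \eqref{eq:mikhlin} holds both with $\sigma=0$ and with $\sigma=1$, uniformly for small $\eps$. So $\psi$ is an unbounded L\'evy symbol whose density is comparable to $K_0$. We compute
$$\hat G_1=\frac{2+\psi_0}{1+\psi_0}\,e^{\eps\gamma}-1,\qquad\hat G_2=1-\frac{1+\psi_0}{2+\psi_0}\,e^{-\eps\gamma}.$$
Both functions extend holomorphically to some $\Gamma_\delta$ and are $O(\exp(|\zeta|^{1/2}))$ there. By \eqref{eq:tail} and Lemma \ref{lem:sk}(b), $G_1$ and $G_2$ satisfy $(\mathrm A_r)$ for all $r>0$. If $\lambda\in\{1,2\}$ and $u\in L^\infty(\R^n)$ solves $Lu=\lambda u$ in an open set, then $u=G_\lambda*(\lambda-L)u$ is analytic there by Lemma \ref{lem:local}.

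Suppose that (i) holds, and let $q$ be as in (iv). By Lemma \ref{lem:small} we have $|\hat G_1-q|\le\frac12$ on some $\Gamma_{\delta'}$, so $\hat G_1$ is bounded there. This is impossible, since $\gamma$ takes arbitrarily large positive values in $\Gamma_{\delta'}$.
\end{proof}

\end{document}
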